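\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,endnotes}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\somepi}{\exists(\pi)}
\newcommand{\allpi}{\forall(\pi)}
\newcommand{\someH}{\exists_{H}}
\newcommand{\allH}{\forall_{H}}
\newcommand{\dset}{{\downarrow}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\IFF}{\;\Longleftrightarrow\;}
\newcommand{\vn}{\varnothing}
\newcommand{\Vaan}{V\"a\"an\"anen}

\title{From Tarski to Hodges\\[.5ex]
\large Reading Team Semantics off Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abramsky and \Vaan\ proved that the quantifiers of Hodges' team semantics are
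the lifts of Tarski's quantifiers to down-sets, and that they are adjoint to
substitution. We obtain both assertions from one short calculation. It consists
of writing down when a team is included in the value of a classical operation,
and then replacing inclusion in a set by membership in a down-set. The same
calculation gives the connectives of the logic of Bunched Implications. We also
shorten the proofs of full abstraction, which turns out to need no expansion of
the signature, and of the fact that either implication leads outside
existential second-order logic.
\end{abstract}

\section{Introduction}

This note concerns the passage from Tarski's semantics, where a formula denotes
a set of assignments, to that of \citet{Hod97}, where it denotes a downwards
closed family of such sets. \citet{AV09} explained this passage by a
construction $\LL$ which lifts classical operations to down-sets. Their central
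result is that the Hodges quantifiers are the lifts of the Tarski quantifiers,
and are the two adjoints to substitution in the sense of
\citet{Law69}.\endnote{Their paper presents its results as a series of
propositions. We take Propositions~3 and~4 together as its main theorem, and
also reprove Propositions~5, 6 and~8. Numbering follows the arXiv version.}

The original proof has two stages. Four inclusions are established separately
to identify the lifts. Adjointness is then transported along $\LL$, using its
functoriality, its preservation of the pointwise order, and the description of
adjunctions by unit and counit. \citet[Section~2]{Eng12} obtains the first stage
from a description of the lift of any unary generalized quantifier by
set-valued functions. Two questions remain natural:
\begin{itemize}
\item Can Hodges' clauses be computed directly, with no need to check a
proposed answer in each direction?
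\item Can the same computation supply the adjunctions?
\end{itemize}
Both can be done, as the following summary indicates.
\begin{itemize}
\item The Hodges clause for an operation $h$ is the condition $T\subseteq h(S)$,
spelled out, with ``$\subseteq S$'' changed to ``$\in\UU$''.
\item Applied to substitution itself, this rule makes each adjunction a
one-line equivalence. No property of $\LL$ is used beyond its definition, and
we need not check beforehand that the clauses preserve downwards closure.
\item The propositional connectives are handled by the same rule.
\item Full abstraction and the failure of translation into $\Sigma^1_1$ both
follow from one observation about implication.
\end{itemize}

The theorems are those of Abramsky and \Vaan, who also remark, without giving
details, that the adjunctions can be checked directly. The order theory we use
is standard.\endnote{It is the poset case of the familiar fact that left Kan
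extension is left adjoint to restriction \citep[Chapter~X]{Mac98}. For binary
operations the lift is the poset case of the convolution of \citet{Day70}; its
use for Bunched Implications is described by \citet{POY04}.} What we offer is a
more economical proof.

Section~2 fixes the definitions. Section~3 contains the whole proof of the main
theorem. Section~4 treats the connectives, section~5 full abstraction, and
section~6 expressiveness. We close with some remarks on the limits of the
method.

\section{Assignments, Teams and Down-sets}

\subsection{Tarski's operations}

Fix a structure $\MM$ with non-empty universe $A$, a finite set $X$ of
variables, and a variable $v\notin X$. A \textbf{team} on $X$ is a subset of
$A^X$. For such a team $T$ and a function $f:T\to A$, put
\[
T[v\mapsto f]=\{t[v\mapsto f(t)]\mid t\in T\},\qquad
T[v\mapsto A]=\{t[v\mapsto a]\mid t\in T,\ a\in A\}.
\]
Let $\pi:A^{X\cup\{v\}}\to A^X$ be restriction. Substitution along $\pi$ is the
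inverse image map, so that $\pi^{-1}(T)=T[v\mapsto A]$. The Tarski quantifiers
act on a team $S$ on $X\cup\{v\}$ by
\begin{align*}
\somepi(S)&=\{t\in A^X\mid t[v\mapsto a]\in S\text{ for some }a\in A\},\\
\allpi(S)&=\{t\in A^X\mid t[v\mapsto a]\in S\text{ for all }a\in A\}.
\end{align*}

\subsection{Hodges' operations}

A \textbf{down-set} on $X$ is a family of teams on $X$, possibly empty, which is
closed under taking subteams. We use $\UU,\VV,\WW$ for down-sets, and
$\dset\mathcal{F}$ for the family of all subteams of members of $\mathcal{F}$.
For a down-set $\UU$ on $X\cup\{v\}$, the Hodges quantifiers are
\begin{align*}
\someH(\UU)&=\{T\subseteq A^X\mid \exists f:T\to A.\ T[v\mapsto f]\in\UU\},\\
\allH(\UU)&=\{T\subseteq A^X\mid T[v\mapsto A]\in\UU\}.
\end{align*}

\subsection{The lift}

An operation $h$ on teams is lifted to down-sets by
\[
\LL(h)(\VV)=\dset\{h(T)\mid T\in\VV\},
\]
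and likewise if $h$ has two arguments. Substitution on down-sets is
$\HH(\pi)=\LL(\pi^{-1})$. Since a down-set $\UU$ is closed under subteams, we
have
\begin{align}
Z\in\UU &\IFF \exists S\in\UU.\ Z\subseteq S, \label{mem}\\
\LL(h)(\VV)\subseteq\UU &\IFF \forall T\in\VV.\ h(T)\in\UU. \label{gen}
\end{align}

\section{The quantifiers can be read off inclusions}

We can now state and prove the main result.

\begin{theorem}[Abramsky and \Vaan]\label{main}
The Hodges quantifiers are the lifts of the Tarski quantifiers:
\[
\someH=\LL(\somepi),\qquad \allH=\LL(\allpi).
\]
They are the left and right adjoints of $\HH(\pi)$: for all down-sets $\UU$ on
$X\cup\{v\}$ and $\VV$ on $X$,
\[
\someH(\UU)\subseteq\VV\IFF\UU\subseteq\HH(\pi)(\VV),\qquad
\HH(\pi)(\VV)\subseteq\UU\IFF\VV\subseteq\allH(\UU).
\]
\end{theorem}

\begin{proof}
For teams $S$ on $X\cup\{v\}$ and $T$ on $X$, the definitions give the following,
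with the axiom of choice providing $f$:
\[
\begin{array}{lcl}
T\subseteq\somepi(S) &\IFF& \exists f:T\to A.\ T[v\mapsto f]\subseteq S,\\
T\subseteq\allpi(S)  &\IFF& T[v\mapsto A]\subseteq S,\\
S\subseteq\pi^{-1}(T)&\IFF& \somepi(S)\subseteq T.
\end{array}
\]
Prefix both sides of the first two lines with $\exists S\in\UU$, and both sides
of the third with $\exists T\in\VV$. Using the definition of $\LL$ on the left
and \eqref{mem} on the right, we get
\[
\begin{array}{lcl}
T\in\LL(\somepi)(\UU) &\IFF& \exists f:T\to A.\ T[v\mapsto f]\in\UU,\\
T\in\LL(\allpi)(\UU)  &\IFF& T[v\mapsto A]\in\UU,\\
S\in\HH(\pi)(\VV)     &\IFF& \somepi(S)\in\VV.
\end{array}
\]
The first two lines are the asserted identities. By \eqref{gen}, the third line,
and the definition of $\allH$,
\[
\begin{array}[b]{lclcl}
\someH(\UU)\subseteq\VV &\IFF& \forall S\in\UU.\ \somepi(S)\in\VV
  &\IFF& \UU\subseteq\HH(\pi)(\VV),\\
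\HH(\pi)(\VV)\subseteq\UU &\IFF& \forall T\in\VV.\ T[v\mapsto A]\in\UU
  &\IFF& \VV\subseteq\allH(\UU).
\end{array}\qedhere
\]
\end{proof}

An adjoint between posets is unique, so the theorem determines the Hodges
quantifiers from substitution alone. The one step that is not a rewriting of
definitions is the appeal to choice, and no proof can avoid it.\endnote{Given a
non-empty family $(B_i)_{i\in I}$ of non-empty sets, take
$A=I\cup\bigcup_iB_i$, let $X$ be a singleton, and put
$S=\{(i,b)\mid i\in I,\ b\in B_i\}$. Then $I=\somepi(S)$ belongs to
$\LL(\somepi)(\dset\{S\})$, while $I\in\someH(\dset\{S\})$ says precisely that
the family has a choice function.}

\section{The connectives can be read off inclusions}

\subsection{Two conjunctions and two implications}

Besides intersection and union, the down-sets on $X$ carry the operations
\begin{align*}
\UU\otimes\VV&=\{T_1\cup T_2\mid T_1\in\UU,\ T_2\in\VV\},\\
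\VV\multimap\WW&=\{S\mid\forall T\in\VV.\ S\cup T\in\WW\},\\
\VV\to\WW&=\{S\mid\forall T\subseteq S.\ T\in\VV\Rightarrow T\in\WW\}.
\end{align*}
The first is Hodges' disjunction. The other two are the linear and
intuitionistic implications, whose values are visibly down-sets.

\begin{proposition}\label{conn}
We have $\UU\cap\VV=\LL(\cap)(\UU,\VV)$ and $\UU\otimes\VV=\LL(\cup)(\UU,\VV)$.
Moreover,
\[
\UU\otimes\VV\subseteq\WW\IFF\UU\subseteq\VV\multimap\WW,\qquad
\UU\cap\VV\subseteq\WW\IFF\UU\subseteq\VV\to\WW.
\]
\end{proposition}

\begin{proof}
Taking $T_i=T\cap S_i$ in the second line, we have
\[
\begin{array}{lcl}
T\subseteq S_1\cap S_2&\IFF&T\subseteq S_1\text{ and }T\subseteq S_2,\\
T\subseteq S_1\cup S_2&\IFF&T=T_1\cup T_2\text{ for some }
  T_1\subseteq S_1,\ T_2\subseteq S_2.
\end{array}
\]
Prefix $\exists S_1\in\UU.\,\exists S_2\in\VV$ and apply \eqref{mem} to get the
identities. Both sides of the first adjunction say that $S\cup T\in\WW$ for all
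$S\in\UU$ and $T\in\VV$. By \eqref{mem}, both sides of the second say that each
member of $\UU$ lying in $\VV$ lies in $\WW$.
\end{proof}

Down-sets are closed under arbitrary unions and intersections, and $\otimes$ is
associative and commutative with unit $\{\vn\}$. Hence they form both a complete
Heyting algebra and a commutative quantale. This is the algebraic structure of
the logic of Bunched Implications of \citet{OP99}.

\subsection{Guarded quantifiers}

Let $\mathsf{D}$ be any down-set on $X\cup\{v\}$. Combining Theorem~\ref{main}
with Proposition~\ref{conn}, as Abramsky and \Vaan\ do, gives
\[
\begin{array}{lcl}
\someH(\mathsf{D}\cap\UU)\subseteq\VV&\IFF&
  \UU\subseteq\mathsf{D}\to\HH(\pi)(\VV),\\
\VV\subseteq\allH(\mathsf{D}\to\UU)&\IFF&
  \mathsf{D}\cap\HH(\pi)(\VV)\subseteq\UU.
\end{array}
\]
When $\mathsf{D}$ consists of the teams in which $v$ is a function of some given
variables, these are the adjunctions for the dependence-friendly quantifiers.

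\section{Full Abstraction}

In the logic BID, a formula $\phi$ with free variables in $X$ denotes a down-set
$\sem{\phi}$ on $X$, and $T\models\phi$ means $T\in\sem{\phi}$. A literal holds
in a team if it holds in every member. A dependence atom $D(W,w)$ holds if any
two members agreeing on $W$ agree on $w$. The symbols
$\wedge,\vee,\otimes,\to,\multimap,\exists,\forall$ are interpreted by
$\cap,\cup,\otimes,\to,\multimap,\someH,\allH$. Dependence logic is the fragment
without $\vee$, $\to$ and $\multimap$. A sentence is true if $\{\langle\rangle\}$
satisfies it, where $\langle\rangle$ is the empty assignment.

Every team $T$ on $X$ satisfies $T\subseteq A^X$ and $\vn\cup T=T$. So the
definitions of the implications give the semantic deduction theorem in the form
\begin{equation}\label{ded}
A^X\models\phi\to\psi\IFF\sem{\phi}\subseteq\sem{\psi}
\IFF\vn\models\phi\multimap\psi.
\end{equation}
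Full abstraction asks that formulas with different denotations be told apart by
the truth values of sentences containing them. The original proof adds a
relation symbol naming a separating team, and uses it as the antecedent of an
implication. By \eqref{ded}, one of the two formulas can serve as the antecedent
instead.

\begin{proposition}
Let $\phi,\psi$ be formulas of a sublanguage of BID closed under $\forall$ and
$\to$, with free variables in $X=\{v_1,\dots,v_n\}$. If
$\sem{\phi}\neq\sem{\psi}$ in $\MM$, there is a context $C[\cdot]$ of the
sublanguage such that exactly one of the sentences $C[\phi]$, $C[\psi]$ is true
in $\MM$.
\end{proposition}

\begin{proof}
By symmetry assume $\sem{\phi}\not\subseteq\sem{\psi}$, and let $C[\cdot]$ be
$\forall v_1\dots\forall v_n.\,(\phi\to[\cdot])$. The quantifiers turn
$\{\langle\rangle\}$ into $A^X$, so by \eqref{ded}, $C[\theta]$ is true exactly
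when $\sem{\phi}\subseteq\sem{\theta}$. This holds for $\theta=\phi$ and fails
for $\theta=\psi$.
\end{proof}

Thus neither the signature nor the structure has to be changed.\endnote{If
$\phi$ and $\psi$ may lie outside the sublanguage while the context may not, use
the original antecedent: a new atom $R(v_1,\dots,v_n)$, with $R$ interpreted by
some $T\in\sem{\phi}\setminus\sem{\psi}$. It denotes $\dset\{T\}$, which is
included in $\sem{\phi}$ and not in $\sem{\psi}$, so \eqref{ded} applies in the
same way.}

\section{Expressiveness}

A \textbf{translation into $\Sigma^1_1$} assigns to each formula $\chi$ an
existential second-order sentence $\tau_\chi(R)$ such that $T\models\chi$ in
$\MM$ exactly when $\tau_\chi$ holds in $\MM$ with $R$ interpreted by $T$.

We use a standard fact about Dependence logic \citep[Chapters~3 and~6]{Vaa07}:
for each $\Sigma^1_1$ sentence $\Phi$ there is a sentence $\sigma$ of Dependence
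logic such that, in every $\MM$, a non-empty team satisfies $\sigma$ if and only
if $\MM\models\Phi$. The idea of negating $\sigma$ by an implication, and the two
examples below, come from Abramsky and \Vaan. With \eqref{ded}, one argument
covers both implications, on arbitrary and on finite structures.

\begin{proposition}
No extension of Dependence logic containing $\to$ or $\multimap$ has a
translation into $\Sigma^1_1$. If $\mathrm{NP}\neq\text{\upshape co-NP}$, none has
such a translation on finite structures.
\end{proposition}

\begin{proof}
Take $\Phi$ and $\sigma$ as above, and $X=\{x\}$. Since
$\sem{x\neq x}=\{\vn\}$, the equivalences \eqref{ded} give
\[
A^X\models\sigma\to x\neq x\IFF\MM\not\models\Phi
\IFF\vn\models\sigma\multimap x\neq x.
\]
Suppose either implication has a translation. Replace each atom $R(t)$ in it by
$t=t$ in the first case, and by $t\neq t$ in the second. The result is a
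$\Sigma^1_1$ sentence equivalent to $\neg\Phi$.

If $\Phi$ asserts the existence of an injective, non-surjective function on the
universe, this makes finiteness $\Sigma^1_1$-definable, contrary to compactness.
On finite structures, let $\Phi$ express 3-colourability. Then the complement of
this NP-complete problem is in NP, so $\mathrm{NP}=\text{co-NP}$.
\end{proof}

More is known: \citet{Yan13} showed that adding $\to$ gives the sentences of
Dependence logic the strength of full second-order logic.

\section{Further Directions}

\subsection{Other posets}

The adjointness argument is not special to powersets. Let $h:P\to Q$ be left
adjoint to $k:Q\to P$, so that $p\leqslant k(q)$ if and only if
$h(p)\leqslant q$. Prefixing $\exists q\in\VV$, for a down-set $\VV$ of $Q$,
gives $\LL(k)(\VV)=h^{-1}(\VV)$. Now \eqref{gen} says that $\LL(h)$ is left
adjoint to $\LL(k)$. Hence the lift preserves the quantifier adjunctions of any
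hyperdoctrine.

\subsection{Other substitutions}

\citet[Section~3.5]{AV09} sketch, without proof, a further statement: that the
lift sends classical hyperdoctrines to BI-hyperdoctrines. We do not claim this.
It needs qualification if every substitution is required to preserve
$\multimap$. When $|A|\geqslant2$, no team on $\{x,y\}$ satisfies
$(x=x)\multimap(x=y)$, yet on substituting $x$ for $y$ we obtain a formula
satisfied by every team. A general account must therefore restrict the
substitutions or weaken that requirement.

\theendnotes

\end{document}
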